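\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\app}{app}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

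\title{Triangular free transport by Gaussian rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the triangular transport theorem of Jekel, Li, and Shlyakhtenko, which identifies the chain of $\mathrm{C}^*$-algebras generated by a free Gibbs tuple with the chain generated by a free semicircular family. We rotate one random matrix into an independent GUE matrix and flow along the conditional mean of the velocity. In the rotated coordinates, this mean is computed by a single contraction mapping. No Laplacian is inverted and no marginal potential is formed. The proof needs only that the gradient of the perturbation is a strict contraction in operator norm. This removes the bounds on the first and third derivatives and raises the threshold for the second derivative from $\sqrt{2}-1$ to $1$. We also show that the transport maps are smooth when the potential is.
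\end{abstract}

\section{Introduction}

\subsection{Motivation}

A free Gibbs law $\mu_V$ describes the large $N$ behavior of self-adjoint matrices $X_1,\dots,X_d$ with joint density proportional to $e^{-N^2V}$. The potential $V_0(x) = \frac12\sum_j \tr(x_j^2)$ gives the law of a standard free semicircular family $S$. Guionnet and Shlyakhtenko \cite{GS2014} showed that small analytic perturbations of $V_0$ produce the same $\mathrm{C}^*$- and $\mathrm{W}^*$-algebras as $S$, and Dabrowski, Guionnet, and Shlyakhtenko \cite{DGS} extended this to a class of convex potentials. Jekel \cite{Jekel} constructed $\mathrm{W}^*$-isomorphisms that are \emph{triangular}, meaning that they match the algebras generated by the first $j$ variables for every $j$.

Jekel, Li, and Shlyakhtenko \cite{JLS} obtained triangular isomorphisms of the $\mathrm{C}^*$-algebras. This is the theorem in their introduction, made precise in \cite[Corollary 8.24]{JLS}. It applies to smooth $V = V_0 + W$ such that $\nabla W$, $\partial \nabla W$, and $\partial^2\nabla W$ are bounded, with the bound on $\partial\nabla W$ less than $\sqrt2-1$. Their proof develops a calculus of non-commutative smooth functions, estimates all derivatives of the free Langevin semigroup, and inverts its generator. It then derives the Dyson--Schwinger equation from free entropy, constructs marginal potentials, and solves a divergence equation in triangular form. The recent work of Jekel, Nikitopoulos, and Parraud \cite{JNP}, which expands transport maps in powers of $1/N^2$, also inverts the generator and assumes more regularity.

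Our purpose is to prove the theorem without these steps. The proof occupies \S\ref{sec:models} and \S\ref{sec:transport}. We take definitions from \cite{JLS}, but none of its results.

\subsection{Summary of results}

For a tuple $x$, let $\norm{x}$ be the largest operator norm of its entries. The function spaces below are recalled in \S\ref{sec:prelim}. A map $f = (f_1,\dots,f_d)$ is \emph{lower-triangular} if $f_j$ depends only on $x_1,\dots,x_j$.

\begin{theorem} \label{thm:main}
Let $V = V_0 + W$ with $W \in \tr(C_{\tr}^2(\R^{*d}))_{\sa}$. Suppose there is a constant $c<1$ such that
\begin{equation} \label{eq:H}
\norm{\nabla W(x) - \nabla W(x')} \leq c \norm{x - x'}
\end{equation}
for all self-adjoint $d$-tuples $x,x'$ in any tracial $\mathrm{W}^*$-algebra. Then $V$ has a unique free Gibbs law $\mu_V$, and there are mutually inverse lower-triangular Lipschitz maps $T, F \in C_{\tr}(\R^{*d})_{\sa}^d$ such that $F(S)$ has law $\mu_V$.

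Consequently, if $X$ has law $\mu_V$, there is a trace-preserving isomorphism $\phi: \mathrm{W}^*(X) \to \mathrm{W}^*(S)$ with
\[
\phi(\mathrm{C}^*(X_1,\dots,X_j)) = \mathrm{C}^*(S_1,\dots,S_j) \quad \text{for } j = 1,\dots,d.
\]
\end{theorem}

The hypotheses of \cite[Corollary 8.24]{JLS} imply \eqref{eq:H} with $c<\sqrt2-1$, so that result is a special case. In \cite{JLS} it is deduced from a statement about smooth transport between potentials, which we also recover.

\begin{theorem} \label{thm:smooth}
Let $V_a = V_0 + W_a$ be any family of potentials such that $W_a \in \tr(C_{\tr}^\infty(\R^{*d}))_{\sa}$ and $\sup_x \norm{\partial\nabla W_a(x)}_{\mathscr{M}^1} < 1$ for each index $a$. Then there are lower-triangular maps $f_{b,a} \in C_{\tr}^\infty(\R^{*d})_{\sa}^d$, with bounded first derivatives, such that
\[
f_{a,a} = \id, \qquad f_{e,b}\circ f_{b,a} = f_{e,a}, \qquad (f_{b,a})_*\mu_{V_a} = \mu_{V_b}.
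\]
Moreover, $(f_{b,a})_*V_a = V_b$ modulo constants on all Connes-embeddable algebras.
\end{theorem}

Taking the family to be a path gives \cite[Theorem 8.22]{JLS}. The last identity is understood there in the same sense, since the construction in \cite[\S8.4]{JLS} takes place in the space $C_{\tr,\app}$ of functions on Connes-embeddable algebras. We do not treat the separate result \cite[Theorem 8.3]{JLS} on the infinitesimal optimality of a certain non-triangular flow.

\subsection{Random matrix heuristics}

Fix the matrices $X_1,\dots,X_{j-1}$, let $G$ be an independent GUE matrix, and set
\[
Y_t = X_j\cos t + G\sin t, \qquad 0 \leq t \leq \pi/2.
\]
The flow of the vector field $v_t(w) = \E[\dot Y_t \mid Y_t = w]$ carries the conditional law of $X_j$ to the law of $G$. To pass to $\mathrm{C}^*$-algebras, we need $v_t$ to be Lipschitz and approximable by trace polynomials, both in operator norm and uniformly in $N$.

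The pair $(Y_t,\dot Y_t)$ is a rotation of $(X_j,G)$, and rotations preserve the quadratic part of the potential. Hence, given $Y_t$, the tuple $(\dot Y_t, X_{j+1},\dots,X_d)$ again has a potential of the form ``quadratic plus perturbation,'' with the \emph{same} constant $c$. Its stationary Langevin process is the fixed point of a $c$-contraction, and both properties of $v_t$ can be read off from the fixed point equation. We keep $X_{j+1},\dots,X_d$ among the unknowns instead of integrating them out. This is why no marginal potential appears, and marginal potentials are the source of the constant $\sqrt2-1$ in \cite{JLS}.

The closest earlier argument is that of \cite{Jekel}, which transports the matrix models along the heat flow one variable at a time, with errors measured in $\norm{\cdot}_2$. The idea of following trace polynomial approximations through flows and Gaussian averages comes from there, and its operator norm version comes from \cite[\S8.2]{JLS}. It was suggested in \cite[\S9.2]{JLS}, without proof, that the method of \cite{Jekel} should give the $\mathrm{C}^*$ theorem with no third derivative bound if the second derivative of $W$ is below some universal constant. Theorem \ref{thm:main} confirms that the conclusion holds, with constant $1$.

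The other ingredients also have a history. The path $Y_t$ and the formula for $v_t$ are the trigonometric interpolant of Albergo and Vanden-Eijnden \cite{AV}. Up to a change of time, this is the heat flow transport of Otto and Villani \cite{OV} and Kim and Milman \cite{KM}. Operator norm contraction of Langevin dynamics goes back to \cite{BS,GS2009}, and assembling conditional maps into a triangular one is Rosenblatt's construction \cite{Rosenblatt}. Our contribution is to compute the velocity in the rotated coordinates, where one contraction supplies all the estimates on a compact time interval.

\subsection{Outline}

In \S\ref{sec:prelim} we recall definitions and standard facts. In \S\ref{sec:models} we show that trace polynomial approximation is preserved by flows and Gaussian averages. In \S\ref{sec:transport} we prove Theorem \ref{thm:main}. Finally, \S\ref{sec:smooth} proves Theorem \ref{thm:smooth}; it is not needed for Theorem \ref{thm:main}.

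\section{Preliminaries} \label{sec:prelim}

\subsection{Non-commutative functions}

The letter $\cA$ ranges over separable tracial $\mathrm{W}^*$-algebras, with trace $\tau$. These include $M_N = M_N(\C)$ with the normalized trace $\tr_N$, and we put $H_N = (M_N)_{\sa}$. For tuples, we write $\ip{x,y} = \sum_i\tau(x_i^*y_i)$ and $\norm{x}_\alpha = (\sum_i \tau(|x_i|^\alpha))^{1/\alpha}$, with $\norm{x}_\infty = \norm{x}$. Balls and Lipschitz constants refer to $\norm{\cdot}$ unless otherwise stated. All $\mathrm{C}^*$-algebras are unital.

A \emph{trace polynomial} is a linear combination of monomials $p_0\tr(p_1)\cdots\tr(p_k)$, where the $p_i$ are words in the variables. An element $f$ of $C_{\tr}(\R^{*d})$ is a family of maps $f^{\cA}:\cA_{\sa}^d\to\cA$ that can be approximated in operator norm by trace polynomials, uniformly on each ball and uniformly in $\cA$. Such an $f$ is bounded and uniformly continuous on balls, commutes with trace-preserving embeddings, and satisfies
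\begin{equation} \label{eq:Cstar}
f(x) \in \mathrm{C}^*(x),
\end{equation}
because trace polynomials have these properties.

For a $k$-linear map $\Lambda$ on tuples, extended complex-multilinearly, set
\[
\norm{\Lambda}_{\mathscr{M}^k} = \sup\Bigl\{\norm{\Lambda[\eta_1,\dots,\eta_k]}_\alpha : \norm{\eta_i}_{\alpha_i}\leq 1,\ \tfrac1\alpha = \textstyle\sum_i \tfrac1{\alpha_i},\ \alpha,\alpha_i\in[1,\infty]\Bigr\}.
\]
The space $C_{\tr}(\mathscr{M}^k)$ is defined like $C_{\tr}$, using this norm and trace polynomials that are multilinear in $\eta_1,\dots,\eta_k$. A function is in $C_{\tr}^k$ if its iterated directional derivatives $\partial^i f$ exist and lie in $C_{\tr}(\mathscr{M}^i)$ for $i \leq k$. The real scalar-valued ones form $\tr(C_{\tr}^k)_{\sa}$. For $W$ in this space, the gradient is defined by $\partial W(x)[\eta] = \ip{\nabla W(x),\eta}$. A scalar trace polynomial linear in $\eta$ is the pairing of $\eta$ with a tuple of trace polynomials, so duality of the $L^\alpha$ norms gives $\nabla W\in (C_{\tr}^{k-1})^d$.

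\subsection{Random matrices and free Gibbs laws}

Assume \eqref{eq:H} from now on. The Hessian of $W$ on $H_N^d$ is symmetric and has norm at most $c$ as an operator on $(H_N^d,\norm{\cdot})$. Its eigenvalues therefore lie in $[-c,c]$, and those of the Hessian of $V$ lie in $[1-c,1+c]$. Let $\mu_V^{(N)}$ be the probability measure on $H_N^d$ with density proportional to $e^{-N^2V}$. A \emph{standard tuple} means either a tuple $G$ of independent GUE matrices, with law $\mu_{V_0}^{(N)}$, or a standard free semicircular family $S$.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item For every polynomial $p$, we have $\tr_N p(G)\to\tau(p(S))$ in probability \cite{Voiculescu1991}, \cite[\S5.4]{AGZ}.
\item There is a constant $L\geq2$ with $\mathbb{P}(\norm{G_i}\geq L+\delta)\leq 2e^{-N\delta^2/2}$ for all $N$ and $\delta \geq 0$ \cite[\S2.3, \S3.3]{AGZ}. Thus the moments of $\norm{G}$ are bounded in $N$, and $\E[(1+\norm{G})^k\mathbf{1}_{\norm{G}>L+1}]\to0$ for each $k$.
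\item If $S$ is free from $\cA$ and $\rho$ is a word in $S$ and elements of $\cA$, then $\tau(S_i\rho) = \sum_{\rho=\rho'S_i\rho''}\tau(\rho')\tau(\rho'')$ \cite[\S3]{Voiculescu1998}.
\item Let $U$ be a $C^2$ function on $H_N^n$ with Hessian between $1-c$ and $1+c$. The probability measure proportional to $e^{-N^2U}$ is invariant for $dZ_s = -\nabla U(Z_s)\,ds+\sqrt2\,d\beta_s$, where $\beta$ is the Brownian motion with $\beta_1$ a GUE tuple. Under this measure, a function that is $1$-Lipschitz for $\norm{\cdot}_2$ deviates from its mean by more than $\delta$ with probability at most $2e^{-(1-c)N^2\delta^2/2}$ \cite[Chapters 1 and 5]{BGL}.
\end{enumerate}

Free Gibbs laws are defined in \cite[\S7.1]{JLS} as follows. Consider the functions $\tr(gh)$, where $g,h\in C_{\tr}^1(\R^{*d})$ have bounded first derivatives and so are Lipschitz for $\norm{\cdot}_2$. Let $\mathcal{C}$ be their closed span in the norm $\sup|f|/(1+V_0)$. Evaluation at a tuple $x$ defines $\lambda_x\in\mathcal{C}^\star$, which we identify with the non-commutative law of $x$. Given a free ultrafilter $\omega$, a \emph{free Gibbs law} for $V$ is a maximizer on $\mathcal{C}^\star$ of
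\[
\chi_V^\omega(\nu) = \inf_{\mathcal{U}\ni\nu}\ \lim_{N\to\omega}\frac1{N^2}\log\mu_V^{(N)}(\{x:\lambda_x\in\mathcal{U}\}),
\]
where $\mathcal{U}$ ranges over weak-$\star$ neighborhoods of $\nu$.

\section{Matrix approximation of non-commutative functions} \label{sec:models}

We will construct the matrix transport maps and their limits simultaneously. Let $I = [0,\pi/2]$.

\begin{definition}
A \emph{model} $f$ consists of continuous maps
\[
f^{(N)}:I\times H_N^n\to H_N^m \quad (N\in\N), \qquad f^{\cA}:I\times\cA_{\sa}^n\to\cA_{\sa}^m \quad (\text{all }\cA),
\]
called its \emph{matrix components} and \emph{free components}. We write the time variable as a subscript. Set
\[
\norm{f}_R = \max\Bigl(\limsup_{N\to\infty}\sup_{t\in I,\,\norm{x}\leq R}\norm{f_t^{(N)}(x)},\ \sup_{\cA}\sup_{t\in I,\,\norm{x}\leq R}\norm{f_t^{\cA}(x)}\Bigr).
\]
A self-adjoint tuple of trace polynomials whose coefficients are continuous in $t$ defines a model. We call $f$ \emph{tracial} if, for each $R$, it is a limit of such tuples in $\norm{\cdot}_R$.
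\end{definition}

If $f$ is tracial, then for each $t$ its free components form an element of $(C_{\tr})^m_{\sa}$, also denoted by $f_t$. The maps $f_t^{(N)}$ and $f_t^{M_N}$ may differ, but their difference tends to zero uniformly on balls. We express this by writing $f_t^{(N)}\rightsquigarrow f_t$. Conversely, any $f \in (C_{\tr})^m_{\sa}$ gives a tracial model with $f^{(N)} = f^{M_N}$. Operations on models are performed componentwise, and a Lipschitz or growth bound for a model means one bound valid for all components and all $t$.

\begin{lemma} \label{lem:flow}
\begin{enumerate}[(1)]
\item Tracial models are closed under linear combinations, composition, the integral $\int_0^t$, and limits with respect to the seminorms $\norm{\cdot}_R$.
\item If $v$ is a tracial Lipschitz vector field, then its flow $\Phi_t$ and the inverse of $\Phi_{\pi/2}$ are tracial and Lipschitz.
\end{enumerate}
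\end{lemma}

\begin{proof}
(1) Only composition needs comment. Given $f$, $g$, and $R$, take $R'>\norm{g}_R$ and a trace polynomial $p$ close to $f$ in $\norm{\cdot}_{R'}$. Since $p$ is Lipschitz on the ball of radius $R'$, the trace polynomial $p\circ q$ is close to $f\circ g$ in $\norm{\cdot}_R$ once $q$ is close enough to $g$.

(2) The Picard iterates $\Phi^0_t = \id$ and $\Phi_t^{k+1} = \id+\int_0^t v_r\circ\Phi_r^k\,dr$ are tracial by (1). The usual estimate gives $\norm{\Phi-\Phi^k}_R\leq\epsilon_k\norm{v}_R$, where $\epsilon_k\to0$ depends only on the Lipschitz constant. Gr\"onwall's inequality shows that $\Phi$ is Lipschitz. The inverse of $\Phi_{\pi/2}$ is the flow of $-v_{\pi/2-t}$ at time $\pi/2$.
\end{proof}

\begin{lemma} \label{lem:average}
Let $f$ be a tracial model with $\norm{f_t(y,z)}\leq C(1+\norm{y}+\norm{z})$. Then the model $\bar f$ given by
\[
\bar f_t^{(N)}(y) = \E f_t^{(N)}(y,G), \qquad \bar f_t^{\cA}(y) = E_{\cA}f_t(y,S)
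\]
is tracial. Here $G$ and $S$ are standard tuples, $S$ is free from $\cA$, and $E_{\cA}$ is the trace-preserving conditional expectation.
\end{lemma}

\begin{proof}
We first show that for each trace polynomial $p(y,z)$, there is a trace polynomial $q(y)$ with
\begin{equation} \label{eq:wick}
E_{\cA}p(y,S) = q(y), \qquad \E p(y,G) = q(y)+O(N^{-2}) \text{ uniformly on balls.}
\end{equation}
We may take $p$ to be a monomial and induct on its degree in $z$. Choose one of the words of $p$ that contains a letter of $z$, and write it as $az_ib$, where $a$ is a word in $y$. For each factorization $b = b'z_ib''$, replace this word by $a\tr(b')b''$, and let $p'$ be the sum of the resulting monomials. By (F3), $E_{\cA}p(y,S) = E_{\cA}p'(y,S)$. For deterministic $A$, we have
\[
\E[G_iAG_i] = \tr_N(A)1, \qquad \E[\tr_N(AG_i)G_i] = N^{-2}A.
\]
Gaussian integration by parts therefore gives $\E p(y,G) = \E p'(y,G)+N^{-2}\E p''(y,G)$, where the trace polynomial $p''$ collects the pairings of the chosen letter with letters in the other words. The last expectation is bounded on balls by (F2), and $p'$ has smaller degree. This proves \eqref{eq:wick}.

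Now let $R\geq L+1$, and choose $p$ with $\norm{f-p}_R\leq\epsilon$. Since $\norm{S} = 2$ and the event $\norm{G}>R$ contributes $o(1)$ by (F2), we get $\norm{\bar f-\bar p}_R\leq\epsilon$. By \eqref{eq:wick}, $\bar p$ is tracial, and hence so is $\bar f$.
\end{proof}

\section{Construction of triangular transport} \label{sec:transport}

\subsection{Conditional means in rotated coordinates}

Fix $j\in\{1,\dots,d\}$. For $y = (x_1,\dots,x_{j-1},w)$ and $z = (z_j,\dots,z_d)$, define the $d$-tuples
\[
P_ty = (x_1,\dots,x_{j-1},w\cos t,0,\dots,0), \qquad Q_tz = (0,\dots,0,-z_j\sin t,z_{j+1},\dots,z_d).
\]
Let $\nu_{t,y}^{(N)}$ be the probability measure in the matrix variable $z$ with density proportional to
\begin{equation} \label{eq:nu}
\exp\Bigl(-N^2\bigl[\tfrac12\norm{z}_2^2+W(P_ty+Q_tz)\bigr]\Bigr).
\end{equation}
The $z$-gradient of the bracket is $z+J_t(y,z)$, where $J_t(y,z) = Q_t^*\nabla W(P_ty+Q_tz)$ is a tracial model. The maps $P_t$, $Q_t$, and $Q_t^*$ are contractions in every norm $\norm{\cdot}_\alpha$. So the bracket has $z$-Hessian between $1-c$ and $1+c$, and
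\begin{equation} \label{eq:J}
\norm{J_t(y,z)-J_t(y',z')}\leq c\norm{y-y'}+c\norm{z-z'}.
\end{equation}

\begin{proposition} \label{prop:mean}
There is a tracial model $m$, with Lipschitz constant at most $c/(1-c)$, such that $m_t^{(N)}(y) = \int z\,d\nu_{t,y}^{(N)}(z)$.
\end{proposition}

\begin{proof}
\textbf{The fixed point equation:} Let $(G_s)_{s\in\R}$ be a stationary Ornstein--Uhlenbeck process of standard $(d-j+1)$-tuples, with correlation $e^{-|s-s'|}$. We treat the two kinds of components together.
\begin{itemize}
\item For a matrix component, $(G_s)$ is a Gaussian process of GUE tuples. Let $\mathcal{L}$ be the space of integrable random tuples, with norm $|Z| = \E\norm{Z}$.
\item For a free component, $(G_s)$ is a semicircular process generating an algebra $\cN$. Let $\mathcal{L}$ be the space of self-adjoint tuples in $\cA*\cN$, with norm $|Z| = \norm{Z}$, and let $\E$ stand for $E_{\cA}$.
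\end{itemize}
In both cases $\norm{\E Z}\leq|Z|$. By (F2), there is a constant $\gamma$, independent of the component, with $|G_s|\leq\gamma$ and $|G_{s+\delta}-G_s|\leq\gamma\sqrt{2\delta}$ for $\delta \geq 0$. Consider the equation
\begin{equation} \label{eq:fixed}
Z_s = G_s-\int_0^\infty e^{-r}J_t(y,Z_{s-r})\,dr, \qquad s\in\R.
\end{equation}
By \eqref{eq:J}, its right-hand side is a $c$-contraction on the Banach space of bounded continuous maps $\R\to\mathcal{L}$. Let $Z = Z(t,y)$ be the fixed point, and define $m_t(y) = \E Z_0(t,y)$.

Fix $R$, and let $M = (\gamma+\norm{\nabla W(0)}+cR)/(1-c)$. Taking the supremum over $s$ in \eqref{eq:fixed}, and in the corresponding equations for differences, gives
\begin{equation} \label{eq:bounds}
|Z_s|\leq M, \qquad |Z_{s+\delta}-Z_s|\leq\frac{\gamma\sqrt{2\delta}}{1-c}, \qquad |Z_s(t,y)-Z_s(t,y')|\leq\frac{c\norm{y-y'}}{1-c}
\end{equation}
for $\norm{y}\leq R$. Also $|J_t(y,Z_s)|\leq M$. The third bound is the asserted Lipschitz estimate.

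\textbf{Approximation:} Fix $\ell\in\N$, and put $\theta_i = \int_{i/\ell}^{(i+1)/\ell}e^{-r}\,dr$ for $0\leq i<\ell^2$, so that $\sum_i\theta_i\leq1$. By \eqref{eq:bounds}, replacing the integral in \eqref{eq:fixed} with $\sum_i\theta_iJ_t(y,Z_{s-i/\ell})$ makes an error of at most
\[
\epsilon_\ell = \frac{\gamma\sqrt{2/\ell}}{1-c}+Me^{-\ell}.
\]
Define $Z_s^0 = 0$ and $Z_s^{k+1} = G_s-\sum_i\theta_iJ_t(y,Z_{s-i/\ell}^k)$. Then $\sup_s|Z_s-Z_s^{k+1}|\leq c\sup_s|Z_s-Z_s^k|+\epsilon_\ell$, and hence
\begin{equation} \label{eq:approx}
\norm{m_t(y)-\E Z_0^\ell}\leq|Z_0-Z_0^\ell|\leq c^\ell M+\frac{\epsilon_\ell}{1-c}.
\end{equation}
This tends to zero uniformly over all components, all $t$, and $\norm{y}\leq R$.

Now $Z_0^\ell$ is obtained from $y$ and finitely many $G_s$ by finitely many linear combinations and applications of $J_t$. These $G_s$ are linear combinations of the entries of one standard tuple $G'$, with coefficients given by the square root of their correlation matrix. Thus $Z_0^\ell = f_t(y,G')$ for a tracial model $f$ of linear growth. By Lemma \ref{lem:average}, $\E Z_0^\ell$ is tracial, and by \eqref{eq:approx}, so is $m$. The same estimate shows that $m$ depends only on the law of the process $(G_s)$.

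\textbf{Identification of the mean:} Fix $N$, $t$, and $y$. By (F4), the equation
\[
dZ_s = -\bigl(Z_s+J_t(y,Z_s)\bigr)\,ds+\sqrt2\,d\beta_s
\]
has a stationary solution $(Z_s)_{s\in\R}$ with marginal law $\nu_{t,y}^{(N)}$. It is bounded and continuous as a map into $\mathcal{L}$. Variation of constants shows that it solves \eqref{eq:fixed} for the Ornstein--Uhlenbeck process $G_s = \sqrt2\int_{-\infty}^se^{r-s}\,d\beta_r$. Therefore its mean is $m_t^{(N)}(y)$.
\end{proof}

\subsection{Transport of one variable}

Let $v_t(y)$ be the entry of $m_t(y)$ corresponding to $z_j$. Consider the vector field on $d$-tuples whose $j$th entry is $v_t(x_1,\dots,x_j)$ and whose other entries vanish. Let $\Theta_j$ be its flow at time $\pi/2$. By Lemma \ref{lem:flow}, $\Theta_j$ and $\Theta_j^{-1}$ are tracial and Lipschitz. Each changes only the $j$th entry, replacing it with a function of $x_1,\dots,x_j$. Denote the $j$th entry of $\Theta_j$ by $T_j(x_1,\dots,x_j)$.

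\begin{lemma} \label{lem:onevariable}
If $X$ has law $\mu_V^{(N)}$, then $T_j^{(N)}(X_1,\dots,X_j)$ is a GUE matrix independent of $(X_1,\dots,X_{j-1})$.
\end{lemma}

\begin{proof}
We suppress $N$ and condition throughout on $(X_1,\dots,X_{j-1}) = u$. Let $G$ be an independent GUE matrix, and put
\[
Y_t = X_j\cos t+G\sin t, \qquad \dot Y_t = -X_j\sin t+G\cos t.
\]
Then $X_j = Y_t\cos t-\dot Y_t\sin t$ and $\norm{X_j}_2^2+\norm{G}_2^2 = \norm{Y_t}_2^2+\norm{\dot Y_t}_2^2$. Since rotations preserve Lebesgue measure, the conditional density of $(\dot Y_t,X_{j+1},\dots,X_d)$ given $Y_t = w$ is proportional to \eqref{eq:nu} with $y = (u,w)$. So Proposition \ref{prop:mean} gives
\begin{equation} \label{eq:velocity}
\E[\dot Y_t\mid Y_t] = v_t(u,Y_t).
\end{equation}

The density \eqref{eq:nu} has Gaussian decay in $z$, locally uniformly in $(t,y)$, and $\nabla W$ grows at most linearly. Differentiation under the integral thus shows that $v_t(u,w)$ is $C^1$ in $(t,w)$. Its flow $\varphi_t$ on $H_N$ is therefore a $C^1$ family of diffeomorphisms, and $\varphi_{\pi/2} = T_j(u,\cdot)$. For $g\in C_c^1(H_N)$, let $g_t = g\circ\varphi_{\pi/2}\circ\varphi_t^{-1}$. This function is $C^1$ and compactly supported on $I\times H_N$, and it is constant along trajectories, so $\partial_tg_t = -\ip{\nabla g_t,v_t(u,\cdot)}$. By \eqref{eq:velocity},
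\[
\frac{d}{dt}\E g_t(Y_t) = \E\ip{\nabla g_t(Y_t),\dot Y_t-v_t(u,Y_t)} = 0.
\]
Comparing $t = 0$ and $t = \pi/2$ yields $\E g(T_j(u,X_j)) = \E g(G)$ for every $u$, as required.
\end{proof}

\subsection{The triangular isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The maps:} Let $T = \Theta_1\circ\dots\circ\Theta_d$ and $F = \Theta_d^{-1}\circ\dots\circ\Theta_1^{-1}$. These are mutually inverse, tracial, Lipschitz, and lower-triangular, and
\[
T(x) = (T_1(x_1),T_2(x_1,x_2),\dots,T_d(x_1,\dots,x_d)).
\]
By Lemma \ref{lem:onevariable}, $T^{(N)}$ pushes $\mu_V^{(N)}$ forward to the law of $d$ independent GUE matrices. Hence $X^{(N)} = F^{(N)}(G)$ has law $\mu_V^{(N)}$. Let $f\in C_{\tr}(\R^{*d})$ be scalar-valued. Approximating $f\circ F$ by trace polynomials on the ball of radius $L+1$ and using (F1) and (F2), we obtain
\begin{equation} \label{eq:limit}
f(X^{(N)})\to f(F(S)) \quad\text{in probability.}
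\end{equation}

\textbf{The free Gibbs law:} Let $\lambda$ be the law of $F(S)$. By \eqref{eq:limit}, every weak-$\star$ neighborhood of $\lambda$ has probability tending to $1$. So $\chi_V^\omega(\lambda) = 0$, which is the largest possible value.

Suppose $\nu\neq\lambda$. By polarization, $\nu$ and $\lambda$ differ on $\tr(g^*g)$ for some $g$ that is Lipschitz for $\norm{\cdot}_2$. By \eqref{eq:limit} and (F4), the random variable $\norm{g(X^{(N)})}_2$ concentrates around $\lambda(\tr(g^*g))^{1/2}$, with any fixed deviation having probability exponentially small in $N^2$. Thus $\chi_V^\omega(\nu)<0$. This proves that $\lambda$ is the unique free Gibbs law $\mu_V$, for every $\omega$.

\textbf{The isomorphism:} Put $X' = F(S)$, so that $S = T(X')$. Since $F$ and $T$ are lower-triangular, \eqref{eq:Cstar} gives
\[
\mathrm{C}^*(X_1',\dots,X_j') = \mathrm{C}^*(S_1,\dots,S_j) \quad\text{for every } j.
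\]
In particular, $X'$ generates $\mathrm{W}^*(S)$. As $X$ and $X'$ have the same law, the assignment $X_i\mapsto X_i'$ extends to the desired isomorphism $\phi$.
\end{proof}

It follows at once that $\mathrm{C}^*(X)$ is the reduced free product of $\mathrm{C}^*(X_1,\dots,X_j)$ and the algebra generated by $\phi^{-1}(S_{j+1}),\dots,\phi^{-1}(S_d)$, which is the last assertion of \cite[Corollary 8.24]{JLS}.

\begin{remark}
That corollary describes the Gibbs law as the long-time limit $\E_V$ of the free Langevin dynamics. To see directly that this is the same law, run the proof of Proposition \ref{prop:mean} with $P_t = 0$ and $Q_t = \id$. The matrix fixed point $Z_0$ then has law $\mu_V^{(N)}$. By \eqref{eq:approx}, (F1), and (F2), it converges in non-commutative law to the free fixed point, which therefore has law $\mu_V$. The free fixed point is a stationary solution of the free Langevin equation, and by \eqref{eq:H}, every other solution with the same noise approaches it in norm at rate $e^{-(1-c)s}$.
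\end{remark}

\section{Smoothness and transport of potentials} \label{sec:smooth}

In this section, assume that $W\in\tr(C_{\tr}^\infty(\R^{*d}))_{\sa}$ and $\norm{\partial\nabla W(x)}_{\mathscr{M}^1}\leq c<1$ for all $x$. This implies \eqref{eq:H}.

\subsection{Smoothness of the transport maps}

Let $\mathcal{F}_k$ be the Fr\'echet space defined like $C_{\tr}(\mathscr{M}^k)$, except that the values lie in $\cA*\cN$ and the approximating trace polynomials may also involve finitely many of the semicircular tuples $G_s$. In both spaces, write $\norm{\cdot}_R$ for the supremum of the $\mathscr{M}^k$ norm on the ball of radius $R$. We need two closure properties.

First, suppose $f\in C_{\tr}(\mathscr{M}^n)$, $g\in\mathcal{F}_0$ is self-adjoint, and $h_i\in\mathcal{F}_{k_i}$. The definition of the norms gives
\[
\norm{f(g)[h_1,\dots,h_n]}_R\leq\norm{f}_{R'}\norm{h_1}_R\cdots\norm{h_n}_R \quad\text{for } R'\geq\norm{g}_R.
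\]
Multilinear trace polynomials are closed under such substitutions, and by H\"older's inequality they are Lipschitz on balls as maps into $\mathscr{M}^n$. As in Lemma \ref{lem:flow}(1), it follows that $f(g)[h_1,\dots,h_n]$ belongs to $\mathcal{F}_{k_1+\dots+k_n}$ and depends continuously on $f$, $g$, and the $h_i$. The same holds with $C_{\tr}(\mathscr{M}^k)$ in place of $\mathcal{F}_k$, so the chain rule shows that $C_{\tr}^\infty$ is closed under composition.

Second, $E_{\cA}$ maps $\mathcal{F}_k$ into $C_{\tr}(\mathscr{M}^k)$ without increasing the seminorms. Indeed, it contracts every $\norm{\cdot}_\alpha$, and the recursion proving \eqref{eq:wick} preserves multilinearity.

\begin{proposition} \label{prop:smooth}
The maps $T$ and $F$ are in $C_{\tr}^\infty(\R^{*d})_{\sa}^d$ and have bounded first derivatives.
\end{proposition}

\begin{proof}
Let $\mathcal{G}_k$ be the complete space of bounded continuous maps $I\times\R\to\mathcal{F}_k$, with variables $(t,s)$. Iteration of \eqref{eq:fixed} converges in $\mathcal{G}_0$, so the free fixed point $Z$ is in $\mathcal{G}_0$.

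Fix $\cA$ and $t$. All derivatives of $J_t$ are bounded on balls, so by Taylor's formula the right-hand side of \eqref{eq:fixed} is a Fr\'echet-smooth function of $y$ and the path $Z$. By the implicit function theorem, $Z$ is smooth in $y$. For $k\geq1$, the derivative $D = \partial^kZ$ satisfies
\[
D_s = -\int_0^\infty e^{-r}\Bigl(\partial_zJ_t(y,Z_{s-r})[D_{s-r}]+A_{s-r}\Bigr)\,dr.
\]
Here $A$ is a finite sum of derivatives of $J_t$ at $(y,Z)$, applied to derivatives of $y$ and to derivatives of $Z$ of order less than $k$. By induction, $A\in\mathcal{G}_k$. Since $\norm{\partial_zJ_t}_{\mathscr{M}^1}\leq c$, the right-hand side is a $c$-contraction in each seminorm of $\mathcal{G}_k$. Its iterates converge in $\mathcal{G}_k$, and pointwise they converge to $D$. Thus $D\in\mathcal{G}_k$. For $k = 1$, we have $A = \partial_yJ_t(y,Z)$, which gives the global bound $\norm{D_s}_{\mathscr{M}^1}\leq c/(1-c)$. Applying $E_{\cA}$, we conclude that $t\mapsto v_t$ is continuous into $C_{\tr}^\infty$, with $\partial v_t$ uniformly bounded.

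Regard $v_t$ as a vector field on $d$-tuples as before. Its flow $\Phi_t$ is smooth on each $\cA_{\sa}^d$, by smooth dependence on initial conditions in Banach spaces. The derivative $D_t = \partial^k\Phi_t$ satisfies
\[
D_t = D_0+\int_0^t\Bigl(\partial v_r(\Phi_r)[D_r]+A_r\Bigr)\,dr,
\]
where $A$ now involves derivatives of $v$ and lower derivatives of $\Phi$. By induction, $A\in C(I,C_{\tr}(\mathscr{M}^k))$. Picard iteration for this linear equation converges in the same space, so $D$ belongs to it. For $k = 1$, we have $A = 0$, and Gr\"onwall's inequality bounds $D$ globally. The same argument applies to the reversed flow. Hence each $\Theta_j^{\pm1}$ has the asserted properties, and so do $T$ and $F$.
\end{proof}

\subsection{Push-forward of potentials}

Let $f,g\in C_{\tr}^1(\R^{*d})_{\sa}^d$ be mutually inverse maps with bounded first derivatives. The push-forward of a potential is defined in \cite[\S4.4 and \S5.1]{JLS} by
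\[
f_*V = V\circ g-\log\Delta_\#(\partial g), \qquad \log\Delta_\#(\partial g)(x) = \tfrac12\ip{S,\log(D^*D)S}.
\]
Here $x\in\cA_{\sa}^d$, the standard tuple $S$ is free from $\cA$, and $D = \partial g(x)$ acts on $L^2(\cA*\mathrm{W}^*(S))^d$.

\begin{lemma} \label{lem:det}
The function $\log\Delta_\#(\partial g)$ is in $C_{\tr}(\R^{*d})$, and $N^{-2}\log|\det\partial g^{M_N}|\rightsquigarrow\log\Delta_\#(\partial g)$.
\end{lemma}

\begin{proof}
For a matrix tuple $x$ and $D = \partial g^{M_N}(x)$, we have $N^{-2}\log|\det D| = \frac12\E\ip{G,\log(D^*D)G}$. In both this setting and the free one, the spectrum of $D^*D$ lies in a fixed compact subinterval of $(0,\infty)$. Given $R$ and $\epsilon$, approximate $\log$ on this interval by a polynomial $q$. Then approximate $\partial g$ by a trace polynomial $p$, linear in $\eta$, so that $q(p^*p)$ is within $\epsilon$ of $\log(D^*D)$ as an operator on $L^2$ whenever $\norm{x}\leq R$. The adjoints of $\eta\mapsto a\eta b$ and $\eta\mapsto a\tr(b\eta)$ are $\eta\mapsto a^*\eta b^*$ and $\eta\mapsto b^*\tr(a^*\eta)$. Thus $\ip{\eta,q(p^*p)\eta}$ is a trace polynomial in $(x,\eta)$, to which \eqref{eq:wick} applies. Since $\E\norm{G}_2^2 = \norm{S}_2^2 = d$, the approximation error in either setting is at most $d\epsilon$.
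\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $T^a$ and $F^a$ be the tracial models constructed in \S\ref{sec:transport} for $V_a$, and put $f_{b,a} = F^b\circ T^a$. In view of Theorem \ref{thm:main} and Proposition \ref{prop:smooth}, only the identity of potentials remains to be proved.

Write $f = f_{b,a}$, $g = f_{a,b}$, and $U = f_*V_a$. By Lemma \ref{lem:det},
\[
U^{(N)} := V_a\circ g^{M_N}-N^{-2}\log|\det\partial g^{M_N}|\rightsquigarrow U.
\]
The map $g^{(N)}$ pushes $\mu_{V_b}^{(N)}$ to $\mu_{V_a}^{(N)}$. By the classical change of variables formula, there are therefore constants $\kappa_N$ such that the homeomorphism $\psi_N = f^{M_N}\circ g^{(N)}$ pushes $e^{-N^2(V_b+\kappa_N)}\,dx$ to $e^{-N^2U^{(N)}}\,dx$. Moreover, $\psi_N\rightsquigarrow\id$ and $\psi_N^{-1}\rightsquigarrow\id$.

Fix $R$ and $r\in(0,1)$. For large $N$ and all $\norm{x}\leq R$, both $\psi_N$ and $\psi_N^{-1}$ map the ball $B(x,r)$ into $B(x,r+r^2)$. Hence
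\[
\int_{B(x,r)}e^{-N^2(V_b+\kappa_N)}\leq\int_{B(x,r+r^2)}e^{-N^2U^{(N)}},
\]
and the same holds with the two integrands exchanged. The ratio of the volumes of these balls is $(1+r)^{dN^2}$. Taking logarithms, we get
\[
\limsup_{N\to\infty}\ \sup_{x\in H_N^d,\,\norm{x}\leq R}|U(x)-V_b(x)-\kappa_N|\leq d\log(1+r)+\varpi(2r),
\]
where $\varpi$ is the sum of the moduli of continuity of $U$ and $V_b$ on the ball of radius $R+2$. Letting $r\to0$ shows that the left-hand side is zero. Evaluating at $x = 0$ gives $\kappa_N\to\kappa := U(0)-V_b(0)$, so $U-V_b-\kappa$ tends to zero uniformly on matrix balls.

A tuple in a Connes-embeddable algebra is a limit in non-commutative law of a bounded sequence of matrix tuples. Scalar-valued functions in $C_{\tr}$ are continuous along such limits, because scalar trace polynomials are. Therefore $U = V_b+\kappa$ on every Connes-embeddable algebra.
\end{proof}

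\end{document}
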